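\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title{\bf Conditional moment tests beyond analytic weights: which functions are generically comprehensively revealing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integrated conditional moment test correlates regression residuals with weights $G(a+b^{\top}X)$, where $(a,b)$ ranges over an open set. The function $G$ is called generically comprehensively revealing if every open set gives a consistent test. Equivalently, neural networks with activation $G$ remain dense when their inner parameters are confined to any open set. Stinchcombe and White (1998) showed that an analytic $G$ has this property if and only if it is not a polynomial. In this paper we characterize the property among all continuous functions. First, we prove that it fails exactly when, on some interval, $G$ is generated by a Riemann--Hilbert problem of finite size with piecewise constant coefficients. Second, we derive explicit criteria. Every nowhere analytic function is revealing, and so is every piecewise meromorphic function without a polynomial piece. For functions with one singular point we list all exceptions, which include $|t|^{1/2}$ and $t\log|t|$. Third, we show that each exceptional weight produces a test whose statistic stays bounded in probability under a fixed alternative.
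\end{abstract}

\section{Introduction}

The integrated conditional moment (ICM) test of Bierens (1982) and Bierens and Ploberger (1997) checks a regression model by replacing one conditional moment restriction with a continuum of unconditional ones. Let $\eta$ be the regression error and let $X\in\R^p$ be a bounded covariate vector. Given a continuous function $G:\R\to\R$ and a nonempty open set $\Gamma\subset\R^{1+p}$, the test relies on the equivalence
\begin{equation}\label{1.1}
E(\eta\mid X)=0\quad\Longleftrightarrow\quad E[\eta\,G(a+b^{\top}X)]=0\ \text{ for all }(a,b)\in\Gamma .
\end{equation}
The set $\Gamma$ is chosen by the user and may be small. It is therefore natural to ask for which $G$ the equivalence holds whatever $\Gamma$ is chosen. Following Stinchcombe and White (1998), such a function is called \emph{generically comprehensively revealing} (GCR). This paper determines all continuous GCR functions.

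The known examples rest on analyticity. Bierens (1982, 1990) used complex and real exponentials, and Lee, White and Granger (1993) used the logistic function in their neural network test. Stinchcombe and White (1998) explained these choices by proving that a real analytic $G$ is GCR if and only if it is not a polynomial. In that case the moment in (\ref{1.1}) is analytic in $(a,b)$, so it can be continued from $\Gamma$ to $b=0$ and differentiated there. A single kink in $G$ already blocks this argument.

The same question arises in approximation theory. By duality, $G$ is GCR if and only if the functions $x\mapsto G(a+b^{\top}x)$, $(a,b)\in\Gamma$, span a dense subspace of $C(K)$ for all open $\Gamma\ne\emptyset$ and all compact $K$. Leshno, Lin, Pinkus and Schocken (1993) proved that, for $\Gamma=\R^{1+p}$, density holds exactly for non-polynomial $G$. Restricted parameters were treated by Hornik (1993) and Pinkus (1999, Section 3), whose arguments for non-analytic $G$ let the slope approach zero or leave the intercept free. When $p=1$ the moment is also a continuous wavelet transform; see Bui and Laugesen (2011) for uniqueness when all positions and scales are used. To our knowledge, no necessary and sufficient condition was known for an arbitrary open $\Gamma$.

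A function that is polynomial on some interval is clearly not GCR, and one might expect this to be the only obstruction. The following example shows that it is not. Let $\rho_c(x)=(c^2-x^2)^{-3/4}I(|x|<c)$. A classical identity of potential theory (P\'olya and Szeg\H{o} 1931) gives $\int|x-s|^{1/2}\rho_c(x)dx=\pi\sqrt2$ for $|s|<c$. Hence
$$
\int |a+bx|^{1/2}\,[\rho_1(x)-\rho_2(x)]\,dx=0\qquad\text{whenever } |a|<b .
$$
Thus $|t|^{1/2}$ is not GCR. On the other hand, we will see that $|t|^{1/2}+|t|^{3/2}$ is GCR, and so is any continuous nowhere differentiable function. The property is therefore not decided by smoothness.

What makes $|t|^{1/2}$ exceptional is that its two halves come from one multivalued function, $\sqrt t$, whose branches differ by a constant factor. Our main theorem says that a matrix version of this mechanism accounts for every failure. The hard direction starts from an arbitrary continuous $G$ and an arbitrary undetected measure. It must produce from them finitely many holomorphic functions with constant monodromy. The finiteness comes from an elementary determinant argument, Lemma \ref{gap}, which turns a gap in the supports of correlation functions into a bound on the rank of a matrix.

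Several tools are borrowed. The reduction to one covariate uses projections and characteristic functions, as in Bierens (1982) and Cybenko (1989). Cauchy integrals along lines are a standard device for the Radon transform; see Novikov (2002) and Boman and Str\"omberg (2004). The passage from a finite rank defect to a Riemann--Hilbert problem is in the spirit of Its, Izergin, Korepin and Slavnov (1990), although we use none of their results. The undetected measures are constructed with the existence theorem of Plemelj (1908) and R\"ohrl (1957).

The paper is arranged as follows. Section 2 states the characterization. Section 3 turns it into criteria for particular weight functions and gives examples. Section 4 describes the consequences for the ICM statistic, and Section 5 discusses what remains open. All proofs of theorems are in the Appendix.

\section{Characterization of revealing functions}

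Throughout, $G:\R\to\R$ is continuous. For a finite signed measure $\mu$ with compact support in $\R^p$, put
$$
F_\mu(a,b)=\int G(a+b^{\top}x)\,\mu(dx).
$$
We say that $G$ is GCR in dimension $p$ if, for every such $\mu\neq0$, the function $F_\mu$ does not vanish identically on any nonempty open subset of $\R^{1+p}$. By the Hahn--Banach and Riesz theorems this is the density property described in Section 1. Integrable functions are identified with the measures they define.

We need some notation. For $u,v\in\C^r$ write $u\cdot v=u^{\top}v$, without conjugation. A holomorphic function $g:\C\setminus\R\to\C^r$ is called \emph{admissible} if
\begin{itemize}
\item $g(\cdot\pm\ii y)$ converge in $L^2_{\rm loc}(\R)$, as $y\downarrow0$, to functions $g^{\pm}$, and
\item $|g(t)|\le C|t|^N$ for $|t|\ge C$, with some constants $C$ and $N$.
\end{itemize}
Identities between boundary values are understood almost everywhere.

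Let $J$ be a bounded open interval and let $C_1<\dots<C_m$ be disjoint compact intervals in $J$. We allow $m=0$, and $C_j$ may be a single point. Let $Z_0<\dots<Z_m$ be the components of $\R\setminus\bigcup_jC_j$. Consider the following conditions on $G$ and an admissible $g$.

\medskip
(R1) For each $i=0,\dots,m$ there are an invertible $r\times r$ matrix $T_i$ and a vector $e_i\in\C^r$ such that
$$
g^+=T_i\,g^-\ \text{ on } Z_i,\qquad G=e_i\cdot g^+\ \text{ on } Z_i\cap J .
$$

(R2) For each $j=1,\dots,m$ there are an invertible $r\times r$ matrix $S_j$ and a vector $w_j\in\C^r$ such that
$$
g^+=S_j\,g^-+G\,w_j\quad\text{on a neighbourhood of } C_j .
$$
We say that $G$ is of \emph{Riemann--Hilbert type} if (R1) and (R2) hold for some $r\ge1$, $J$, $C_1,\dots,C_m$ and $g$.

Condition (R1) says that, away from the sets $C_j$, the function $G$ is a branch of a multivalued holomorphic function. That function has polynomial growth and at most $r$ linearly independent branches. Condition (R2) allows $G$ to be rough on $C_j$, but only as the scalar source of a jump problem with constant coefficients. When $m=0$, the function $g$ is a polynomial in each half-plane by Liouville's theorem, so the definition says that $G$ is a polynomial on $J$.

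\begin{theorem}\label{main}
Let $G$ be continuous and $p\ge1$. Then $G$ is GCR in dimension $p$ if and only if it is not of Riemann--Hilbert type.

Moreover, if $G$ is of Riemann--Hilbert type, the data can be chosen so that the components of $g$ are linearly independent on each half-plane and $G$ fails to be analytic at every endpoint of every $C_j$.
\end{theorem}

In particular the GCR property does not depend on $p$, and we omit the dimension from now on. If $G$ is analytic, the last assertion forces $m=0$, and we recover the theorem of Stinchcombe and White (1998).

\section{Criteria for particular weight functions}

\subsection{Rough and piecewise defined weights}

Theorem \ref{main} shows that a local failure of (\ref{1.1}) has a global consequence in the complex plane. This consequence is easy to test.

\begin{theorem}\label{criteria}
Let $G$ be continuous.
\begin{enumerate}
\item[(1)] If $G$ is not GCR, then there is an open interval $Z$ such that $G|_Z$ extends to a holomorphic function on $(\C\setminus\R)\cup Z$, and this extension is admissible.
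\item[(2)] If $G$ is analytic on no interval, then $G$ is GCR.
\item[(3)] Suppose that $\R$ has a dense open subset on each component of which $G$ is the restriction of a function meromorphic in $\C$. Then $G$ is GCR if and only if it is a polynomial on no interval.
\end{enumerate}
\end{theorem}

By part (2), the Weierstrass function and almost every two-sided Brownian path are GCR. So is a generic continuous function in the sense of Baire. Part (3) covers weights glued from rational, exponential and trigonometric pieces, with any finite number of kinks. For example, the softsign function $t/(1+|t|)$, the Laplace distribution function and $e^{-|t|}$ are GCR. The rectified and exponential linear units are not, since each has a linear piece.

\subsection{Weights with one singular point}

When $G$ has only one singular point, the Riemann--Hilbert problem can be solved in closed form.

\begin{theorem}\label{onepoint}
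Let $G$ be continuous on $\R$ and real analytic on $\R\setminus\{0\}$. Then $G$ fails to be GCR if and only if one of the following holds, with real polynomials $P,Q$ and real constants $c,c_+,c_-$:
\begin{enumerate}
\item[(1)] $G$ is a polynomial on $(0,\infty)$ or on $(-\infty,0)$;
\item[(2)] $G(t)=P(t)+Q(t)|t|^{\alpha}\,[c_+I(t>0)+c_-I(t<0)]$ for some $0<\alpha<1$;
\item[(3)] $G(t)=P(t)+Q(t)\,[\log|t|+c\,I(t<0)]$ with $Q(0)=0$.
\end{enumerate}
\end{theorem}

Thus $|t|^{\gamma}$ and ${\rm sign}(t)|t|^{\gamma}$ fail for every $\gamma>0$, as do $t\log|t|$ and $t^2\log|t|$. In contrast, $|t|^{1/2}+|t|^{3/2}$, $|t|^{1/2}e^{-t^2}$ and ${\rm sign}(t)\log(1+|t|)$ are GCR.

\subsection{Examples with larger singular sets}

We use principal branches of powers and logarithms on $\C\setminus\R$. If $\alpha>0$ is not an integer and $(c_+,c_-)\neq(0,0)$ are real, there is a complex number $A\ne0$ with
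\begin{equation}\label{3.1}
|t|^{\alpha}[c_+I(t>0)+c_-I(t<0)]=A\,(t+\ii0)^{\alpha}+\bar A\,(t-\ii0)^{\alpha}.
\end{equation}
Indeed, the equations $2\,{\rm Re}\,A=c_+$ and $2\,{\rm Re}(Ae^{\ii\pi\alpha})=c_-$ can be solved because $\sin\pi\alpha\ne0$.

\medskip
{\it Example} 1. Let $G(t)=P(t)+Q(t)\prod_{j=1}^m|t-t_j|^{\alpha_j}$, with real polynomials $P,Q$, distinct real $t_j$ and non-integer $\alpha_j>0$. Take $C_j=\{t_j\}$ and
$$
g=(g_1,g_2)^{\top}=\Big(Q(t)\prod_j(t-t_j)^{\alpha_j},\ P(t)\Big)^{\top}.
$$
On each $Z_i$ the functions $g_1^{\pm}$ are nonzero constant multiples of $G-P$, which gives (R1). Near $t_j$, (\ref{3.1}) gives $G-P=A_jg_1^++\bar A_jg_1^-$ with $A_j\ne0$. Hence
\begin{equation}\label{3.2}
g_1^+=A_j^{-1}\big(G-\bar A_jg_1^--g_2^-\big),\qquad g_2^+=g_2^- ,
\end{equation}
which is (R2) with an invertible triangular matrix $S_j$. In particular $|1-t^2|^{1/2}$ is not GCR.

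\medskip
{\it Example} 2. Let $G(t)=\int|t-s|^{\alpha}\lambda(ds)$, where $0<\alpha<1$ and $\lambda$ is any finite signed measure on a compact interval $C_1$. Take $r=1$ and $g(t)=\int(t-s)^{\alpha}\lambda(ds)$. To the right of $C_1$ we have $g^+=g^-=G$, and to the left $g^{\pm}=e^{\pm\ii\pi\alpha}G$. By (\ref{3.1}), $G=Ag^++\bar Ag^-$ everywhere. So $G$ is not GCR. This family has an arbitrary measure as a parameter, which explains why (R2) must allow intervals and not only points.

\section{Asymptotic properties of the test statistic}

To keep the statement free of further regularity conditions, we consider the hypothesis
$$
H_0:\ E(Y\mid X)\ \text{is an affine function of } X ,
$$
against its negation $H_1$. Let $(X_j,Y_j)$, $j=1,\dots,n$, be independent copies of $(X,Y)$ and put $\tilde X=(1,X^{\top})^{\top}$. We assume the following.

\medskip
(A) The vector $X$ is bounded, $EY^2<\infty$, and $E\tilde X\tilde X^{\top}$ is nonsingular.

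\medskip
Let $\hat\eta_j$ be the least squares residuals. For a nonempty bounded open set $\Gamma$, define
$$
ICM_n=\int_{\Gamma}\Big|\frac1{\sqrt n}\sum_{j=1}^n\hat\eta_j\,G(a+b^{\top}X_j)\Big|^2\,da\,db .
$$

\begin{theorem}\label{test}
Suppose that (A) holds.
\begin{enumerate}
\item[(1)] Under $H_0$, $ICM_n=O_p(1)$.
\item[(2)] If $G$ is not of Riemann--Hilbert type, then for every $\Gamma$ and every distribution in $H_1$, $ICM_n/n$ converges in probability to a positive constant.
\item[(3)] If $G$ is of Riemann--Hilbert type and $X$ has a density bounded away from zero on some ball, then there are a set $\Gamma$ and a distribution in $H_1$, with this law of $X$, for which $ICM_n=O_p(1)$.
\end{enumerate}
\end{theorem}

Part (2) implies consistency for any critical values of order $o_p(n)$. By part (3), a weight of Riemann--Hilbert type cannot be used with an arbitrary $\Gamma$, even when the covariates have a smooth density.

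\section{Discussions}

We have characterized the continuous weight functions that give a consistent conditional moment test for every open parameter set. The same theorem identifies the activation functions for which shallow networks stay dense under every open restriction of their inner parameters. Analyticity is not necessary for this property, and being nowhere polynomial is not sufficient.

Two questions are not addressed. For a GCR function, the set of $(a,b)$ at which a given misspecification is missed is closed and nowhere dense. When $G$ is analytic this set also has Lebesgue measure zero, which matters if a single $(a,b)$ is drawn at random. We do not characterize the non-analytic functions with this stronger property. Also, our results are qualitative. It would be useful to know how the power of the test depends on the size of $\Gamma$.

\section{Appendix}

Write $\HH$ for the upper half-plane. We use three classical facts.

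\medskip
(F1) (Painlev\'e.) If two functions, holomorphic just above and just below a real interval, have the same $L^2_{\rm loc}$ boundary values on it, then they continue each other across it. In particular, a holomorphic function on $\HH$ with zero boundary values on an interval vanishes identically.

\medskip
(F2) (Sokhotski--Plemelj.) For $f\in L^2(\R)$, let $\Phi(z)=(2\pi\ii)^{-1}\int f(x)(x-z)^{-1}dx$. Then $\|\Phi(\cdot+\ii y)\|_2\le\|f\|_2$ for $y\neq0$, the limits $\Phi^{\pm}$ exist in $L^2(\R)$, and $\Phi^+-\Phi^-=f$. If $f\in C_c^\infty$, then $\Phi$ extends continuously to each closed half-plane.

\medskip
(F3) (Plemelj 1908; R\"ohrl 1957; see Anosov and Bolibruch 1994.) Let $D$ be a finite subset of the Riemann sphere. Every representation in $GL_r(\C)$ of the fundamental group of its complement is the monodromy of a multivalued holomorphic $GL_r(\C)$-valued function that grows at most like a power, in sectors, at the points of $D$.

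\medskip
We need (F3) in the following form. Let $D\subset\R$ be finite, and let $\Theta(x)\in GL_r(\C)$ be constant on each component of $\R\setminus D$. Then there is a holomorphic $\Psi:\C\setminus\R\to GL_r(\C)$ with these properties. It extends holomorphically and invertibly across $\R\setminus D$ from either side, it satisfies $\Psi^-=\Theta\Psi^+$ there, and it grows at most like a power at $D$ and at $\infty$.

To see this, let $\Theta_0,\Theta_1,\dots$ be the values of $\Theta$. Start from a branch on $\HH$, and let $\Psi_l$ denote its continuation downwards through the $l$-th component. The fundamental group of $\C\setminus D$ is free, so (F3), after transposition if necessary, allows us to prescribe $\Psi_l=\Theta_l^{-1}\Theta_0\Psi_0$. Define $\Psi=\Theta_0\Psi_0$ on the lower half-plane.

\begin{lemma}\label{reduce}
For every $p\geq1$, the function $G$ fails to be GCR in dimension $p$ if and only if
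\begin{equation}\label{star}
\text{there is a real }\mu\in C_c(\R),\ \mu\ne0,\ \text{with }F_\mu=0\text{ in a neighbourhood of }(0,1).
\end{equation}
In that case every ball in $\R^p$ supports a nonzero smooth function $\mu$ that is orthogonal to all affine functions and for which $F_\mu$ vanishes on a nonempty open set.
\end{lemma}

\noindent{\bf Proof.} Suppose that $\mu\ne0$ on $\R^p$ and $F_\mu=0$ near $(a_0,b_0)$. The characteristic function $\hat\mu$ is entire and not identically zero. After moving $b_0$ slightly we may therefore assume $\hat\mu(b_0)\neq0$. Let $\mu_0$ be the image of $\mu$ under $x\mapsto a_0+b_0^{\top}x$. Then $\hat\mu_0(1)\ne0$, and $F_{\mu_0}(a,b)=F_\mu(a+ba_0,bb_0)=0$ near $(0,1)$. Convolving $\mu_0$ with a sufficiently narrow smooth probability density gives (\ref{star}).

Conversely, let $\mu$ satisfy (\ref{star}) and let $\rho$ be a narrow smooth probability density with compact support. Then $\mu_1=(\mu*\rho)''$ is nonzero, satisfies (\ref{star}), and is orthogonal to $1$ and $x$. The function $\mu_1(x_1)\rho(x_2)\cdots\rho(x_p)$ is orthogonal to affine functions. Integrating first in $x_1$ shows that its transform $F$ vanishes near $a=0$, $b=(1,0,\dots,0)^{\top}$. A dilation and a translation move its support into any given ball, and they map open parameter sets to open parameter sets. \hfill$\Box$

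\begin{lemma}\label{gap}
Let $u_1,\dots,u_q,\nu_1,\dots,\nu_q\in L^1(\R)$ have compact support, and put $c_{ij}(y)=\int u_i(x+y)\nu_j(x)dx$. Suppose that every $c_{ij}$ vanishes outside $\{\epsilon\le|y|\le L\}$, where $0<\epsilon\le L$. If $(2q-1)\epsilon>L$, then the matrix $\big(\int_0^\infty c_{ij}(y)dy\big)_{i,j\le q}$ is singular.
\end{lemma}

\noindent{\bf Proof.} Let $M^+(\lambda)$ and $M^-(\lambda)$ be the matrices with entries $\int e^{\lambda y}c_{ij}(y)dy$, integrated over $y>0$ and $y<0$ respectively. Their sum $M(\lambda)$ has entries
$$
\int e^{\lambda x}u_i(x)dx\int e^{-\lambda x}\nu_j(x)dx ,
$$
so it has rank at most one. Expand $\det M^+=\det(M-M^-)$ by linearity in the columns. Every term with two columns from $M$ vanishes. Each remaining term is the Laplace transform of a sum of $q$-fold convolutions in which at least $q-1$ factors are supported in $(-\infty,-\epsilon]$. Hence $\det M^+$ is the Laplace transform of a compactly supported function that vanishes outside $(-\infty,L-(q-1)\epsilon]$.

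Direct expansion shows that $\det M^+$ is also the Laplace transform of a compactly supported function that vanishes outside $[q\epsilon,\infty)$. These half-lines are disjoint, so $\det M^+\equiv0$. Now take $\lambda=0$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{reduce}, it suffices to show that (\ref{star}) holds if and only if $G$ is of Riemann--Hilbert type.

\medskip
\noindent{\it Part I. A function of Riemann--Hilbert type satisfies (\ref{star}).}

Choose disjoint compact intervals $D_j\subset J$, each containing $C_j$ in its interior, such that (R2) holds on a neighbourhood of $D_j$. Let $D$ be the set of their endpoints. Put $\Theta=S_j^{\top}$ in the interior of $D_j$ and $\Theta=T_i^{\top}$ on $Z_i\setminus\bigcup_jD_j$, and let $\Psi$ be the corresponding matrix function from (F3). Let the integer $N\geq0$ bound the orders of growth of $g$ at $\infty$ and of $\Psi$ at $D$ and $\infty$.

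Fix a nondegenerate compact interval $I_0\subset(Z_0\cap J)\setminus\bigcup_jD_j$. For a complex-valued $\psi\in C_c^\infty$ supported in $I_0$, set
$$
\Phi(z)=\frac1{2\pi\ii}\int\frac{\Psi^+(x)^{-1}e_0\,\psi(x)}{x-z}\,dx,\qquad h=\Psi\Phi .
$$
The function $\Phi$ is holomorphic near $D$ and near $\infty$. We require that it vanish to order $N+1$ at each point of $D$ and to order $2N+2$ at $\infty$. These are finitely many linear conditions, so some $\psi\neq0$ satisfies them. Then $h$ is continuous on each closed half-plane, vanishes on $D$, and is $O(|z|^{-N-2})$ at infinity. By (F2),
$$
h^-=\Theta\,(h^+-\psi e_0)\qquad\text{on }\R\setminus D .
$$
Define
$$
\mu=\psi+\sum_{j=1}^m I_{D_j}\;w_j\cdot h^+ .
$$
This function is continuous, has compact support, and is nonzero because it equals $\psi$ on $I_0$.

Let $(a,b)$ be close to $(0,1)$ and write $t=a+bx$. Then
$$
g^+(t)\cdot h^+(x)-g^-(t)\cdot h^-(x)
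=\big[g^+(t)-\Theta(x)^{\top}g^-(t)\big]\cdot h^+(x)+\psi(x)\,e_0\cdot T_0\,g^-(t).
$$
If $x\in D_j$, then (R2) holds at $t$ and the bracket equals $G(t)w_j$. If $x\in Z_i\setminus\bigcup_jD_j$, then $t\in Z_i$ and the bracket vanishes. If $x\in I_0$, then $t\in Z_0\cap J$ and the last term equals $\psi(x)G(t)$. Thus the right-hand side is $G(a+bx)\mu(x)$ for almost every $x$.

The function $z\mapsto g(a+bz)\cdot h(z)$ is holomorphic in each half-plane, has $L^2_{\rm loc}$ boundary values, and is $O(|z|^{-2})$ at infinity. By Cauchy's theorem both of its boundary values have integral zero. Therefore $F_\mu(a,b)=0$. Since $G$ is real, the real or the imaginary part of $\mu$ satisfies (\ref{star}).

\medskip
\noindent{\it Part II. If (\ref{star}) holds, then $G$ is of Riemann--Hilbert type.}

Let $\mu$ be as in (\ref{star}). Choose $0<\delta<1/2$ such that $F_\mu=0$ for $|a|<2\delta$, $|b-1|<2\delta$. Choose $\ell$ with ${\rm supp}\,\mu\subset(-\ell,\ell)$. Put
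$$
\mathcal U=\{(a,b):|a|<\delta,\ |b-1|<\delta\},\qquad
\mathcal N=\{\nu\in L^1([-\ell,\ell];\C):F_\nu=0\text{ on }\mathcal U\}.
$$
Then $\mathcal N$ is a Banach space, and it contains $\mu(\cdot-y)$ for all small real $y$. The proof has six steps.

\medskip
{\it Step} 1. {\it The space $\mathcal N$ is invariant under multiplication by $x$ up to finite dimension.}

Let $\nu\in\mathcal N$. In the sense of distributions we have $\partial_aF_{x\nu}=\partial_bF_\nu=0$ on $\mathcal U$. This identity is immediate for smooth $G$ and follows in general by approximation. Hence
$$
F_{x\nu}(a,b)=f_\nu(b):=\int G(bx)\,x\,\nu(x)dx\qquad\text{on }\mathcal U .
$$
We claim that the functions $f_\nu$, $\nu\in\mathcal N$, span a finite-dimensional space on $(1-\delta,1+\delta)$.

For $b$ in this interval, put $u_b(x)=G(bx)I(|x|\le\ell+\delta)$ and $c(y)=\int u_b(x+y)\nu(x)dx$. Then $c(y)=0$ for $|y|>2\ell+\delta$, and $c(y)=F_\nu(by,b)=0$ for $|y|<\delta/2$. With $\mathcal G(t)=\int_0^tG$,
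$$
b\int_0^\infty c(y)dy=\mathcal G\big(b(\ell+\delta)\big)\int\nu(x)dx-\int\mathcal G(bx)\nu(x)dx .
$$
Choose $q$ with $(2q-1)\delta/2>2\ell+\delta$. By Lemma \ref{gap}, the left-hand side, viewed as a kernel in $(b,\nu)$, has rank less than $q$. The first term on the right has rank at most one. So the functions $b\mapsto\int\mathcal G(bx)\nu(x)dx$ span a space of dimension at most $q$. Their derivatives are the $f_\nu$, and the claim follows.

Choose $\nu_1,\dots,\nu_s\in\mathcal N$ such that $f_k=f_{\nu_k}$ form a basis of this space; $s=0$ is allowed. Choose $b_1,\dots,b_s\in(1-\delta,1+\delta)$ with $\det(f_k(b_i))\ne0$. Write $f_\nu=\sum_k\gamma_k(\nu)f_k$. Each $\gamma_k$ is a linear combination of the values $f_\nu(b_i)$, so it is a bounded linear functional. Consequently
$$
\mathcal T\nu=x\Big(\nu-\sum_{k=1}^s\gamma_k(\nu)\nu_k\Big)
$$
defines a bounded operator from $\mathcal N$ into itself.

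\medskip
{\it Step} 2. {\it A holomorphic function of two variables.}

For $z\in\C\setminus\R$, the map $(a,b)\mapsto a+bz$ is a bijection from $\mathcal U$ onto an open parallelogram $\mathcal U_z$ containing $z$. For $\nu\in\mathcal N$, define
$$
V_\nu(z,a+bz)=\frac1{2\pi\ii}\int\frac{G(a+bx)\nu(x)}{x-z}\,dx,\qquad(a,b)\in\mathcal U .
$$
The set $\Omega=\{(z,t):z\in\HH,\ t\in\mathcal U_z\}$ is open in $\C^2$ and diffeomorphic to $\HH\times\mathcal U$, hence connected and simply connected.

In the coordinates $(z,a,b)$, the vector fields $\partial_{\bar z}$ and $\partial_b-z\partial_a$ are linearly independent and annihilate both $z$ and $t=a+bz$. They therefore generate the Cauchy--Riemann equations on $\Omega$. The first annihilates the integral above. The second maps it to $(2\pi\ii)^{-1}\partial_aF_\nu=0$, in the sense of distributions. By Weyl's lemma, $V_\nu$ is holomorphic on $\Omega$.

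Write $V=V_\mu$. A change of variable shows that, for $t$ near $z$ and small real $y$,
\begin{equation}\label{shift}
V_{\mu(\cdot-y)}(z,t)=V(z-y,t).
\end{equation}

\medskip
{\it Step} 3. {\it The function $V$ has finite rank.}

Let $z\in\HH$ with $|z|>\|\mathcal T\|$. Every $\nu\in\mathcal N$ can be written as $(\mathcal T-z)\xi$ with $\xi\in\mathcal N$. Then
$$
\frac{\nu}{x-z}=\xi-\sum_k\gamma_k(\xi)\Big(\nu_k+\frac{z\,\nu_k}{x-z}\Big).
$$
Integrate against $G(a+bx)$ and use $F_\xi=F_{\nu_k}=0$. This gives
\begin{equation}\label{span}
V_\nu(z,\cdot)\in\mathcal E_z:={\rm span}\{V_{\nu_k}(z,\cdot):k\le s\}.
\end{equation}
By (\ref{shift}), the functions $V(z-y,\cdot)$ belong to $\mathcal E_z$ on a disc around $z$, for all small real $y$. So do their derivatives in $y$. Hence the infinite matrix $(\partial_z^i\partial_t^jV)_{i,j\ge0}$ has rank at most $s$ at $(z,z)$, for all such $z$.

If this matrix has rank $r$ at the centre of a bidisc in $\Omega$, the Taylor expansion gives
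$$
V(z,t)=g(t)\cdot h(z)
$$
on the bidisc, where $g$ and $h$ are holomorphic and each has $r$ linearly independent components. The rank is then $r$ at every point of the bidisc. Its minors are holomorphic on the connected set $\Omega$, so the rank has the same finite value $r$ throughout $\Omega$.

The local factorization is unique up to $(g,h)\mapsto(Bg,(B^{\top})^{-1}h)$ with a constant $B\in GL_r(\C)$. Since $\Omega$ is simply connected, one factorization continues to all of $\Omega$. The continued functions satisfy $\partial_zg=0$ and $\partial_th=0$. For fixed $z$ the section of $\Omega$ is $\mathcal U_z$, and for fixed $t\in\HH$ it is $\{(t-a)/b:(a,b)\in\mathcal U\}$. Both sections are connected. Therefore $g$ and $h$ are holomorphic functions of one variable on $\HH$, and $V=g\cdot h$ on $\Omega$.

As $G$ and $\mu$ are real, $V(\bar z,\bar t)=-\overline{V(z,t)}$. We extend the factorization to the lower half-plane by $g(\bar t)=\overline{g(t)}$ and $h(\bar z)=-\overline{h(z)}$.

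\medskip
{\it Step} 4. {\it Boundary values.}

Let $\mathbb S=\{(x,t)\in\R^2:|t-x|<\delta\}$. For fixed $a=t-x$, the function $V(x+\ii y,t+\ii y)$ is the Cauchy integral of $G(a+\cdot)\mu$ evaluated at $x+\ii y$. By (F2) and dominated convergence in $a$, it converges in $L^2(\mathbb S)$ to limits $v^{\pm}$ as $y\to0^{\pm}$, and
\begin{equation}\label{jump0}
v^+(x,t)-v^-(x,t)=G(t)\mu(x).
\end{equation}
If $r=0$, then $G$ vanishes on an interval $J$. The theorem then holds with $m=0$, the scalar function $g=1$ and $e_0=0$. From now on assume $r\ge1$. We show that $g$ and $h$ separately have $L^2_{\rm loc}$ boundary values.

Let $I=(-\delta/2,\delta/2)$ and $W_\omega(x,t)=V(\omega+x,\omega+t)$ for $x,t\in I$. Translations are continuous in $L^2$, so $\omega\mapsto W_\omega\in L^2(I^2)$ extends continuously from $\HH$ to $\overline{\HH}$. For $\phi_1,\dots,\phi_r,\chi_1,\dots,\chi_r\in C_c^\infty(I)$, let $\Pi(\omega)$ be the matrix with entries
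$$
\Pi_{ij}(\omega)=\iint W_\omega(x,t)\,\phi_i(x)\chi_j(t)\,dx\,dt .
$$
For $\omega\in\HH$ we have $\Pi=M\Lambda$. Here $M(\omega)$ has rows $\int\phi_i(x)h(\omega+x)^{\top}dx$, and $\Lambda(\omega)$ has columns $\int\chi_j(t)g(\omega+t)dt$.

Fix $\omega_0\in\R$. The components of $g$ are linearly independent, and so are those of $h$. We can therefore choose the test functions so that $\det\Pi\not\equiv0$ on $\HH$. By (F1), $\det\Pi$ is nonzero at real points arbitrarily close to $\omega_0$. After translating all test functions slightly, we may assume $\det\Pi(\omega_0)\ne0$.

Let $\tilde\Pi$ be defined as $\Pi$, with $\phi_i'$ in place of $\phi_i$. Integration by parts gives $M'\Lambda=-\tilde\Pi$. Thus, for $\omega\in\HH$ near $\omega_0$,
$$
M'=-\tilde\Pi\,\Pi^{-1}M .
$$
The coefficient of this linear equation is continuous up to $\omega_0$. Hence $M(\omega_0+\ii y)$ has an invertible limit as $y\downarrow0$, and so does $\Lambda=M^{-1}\Pi$. Now
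$$
M(\omega)g(\omega+t)=\Big(\int W_\omega(x,t)\phi_i(x)dx\Big)_{i},\qquad
\Lambda(\omega)^{\top}h(\omega+x)=\Big(\int W_\omega(x,t)\chi_j(t)dt\Big)_{j}.
$$
It follows that $g(\omega_0+\ii y+\cdot)$ and $h(\omega_0+\ii y+\cdot)$ converge in $L^2(I)$. Since $\omega_0$ was arbitrary, the boundary values $g^\pm$ and $h^\pm$ exist in $L^2_{\rm loc}(\R)$. Equation (\ref{jump0}) becomes
\begin{equation}\label{jump}
g^+(t)\cdot h^+(x)-g^-(t)\cdot h^-(x)=G(t)\mu(x)\qquad\text{for almost all }(x,t)\in\mathbb S .
\end{equation}
By (F1), each of $g^+,g^-,h^+,h^-$ has linearly independent components on every interval.

\medskip
{\it Step} 5. {\it The conditions (R1) and (R2).}

For an open interval $O$, let $\mathcal A(O)$ and $\mathcal B(O)$ be the smallest subspaces of $\C^r\times\C^r\times\C$ that contain, almost everywhere on $O$, the values of
$$
(g^+,\,g^-,\,G)\qquad\text{and}\qquad(h^+,\,-h^-,\,-\mu),
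$$
respectively. As $O$ shrinks to a point $y\in O$, these subspaces decrease and eventually equal limits $\mathcal A_y$ and $\mathcal B_y$. By linear independence, each limit projects onto each of the two factors $\C^r$. By (\ref{jump}), $\mathcal A_y$ and $\mathcal B_y$ are orthogonal for the bilinear product. Therefore
$$
\dim\mathcal A_y\ge r,\qquad\dim\mathcal B_y\ge r,\qquad\dim\mathcal A_y+\dim\mathcal B_y\le2r+1 .
$$
Put $\Sigma=\{y:\dim\mathcal A_y>r\}$ and $\Sigma'=\{y:\dim\mathcal B_y>r\}$. These sets are disjoint. They are closed, because $\mathcal A_{y'}\subset\mathcal A_y$ and $\mathcal B_{y'}\subset\mathcal B_y$ for $y'$ near $y$.

On a component of $\R\setminus\Sigma$, the space $\mathcal A_y$ is constant and is a graph over either factor $\C^r$. On that component we thus have
\begin{equation}\label{zone}
g^+=Tg^-,\qquad G=e\cdot g^+ ,
\end{equation}
with a constant invertible $T$ and a constant $e$. Similarly, on a component of $\R\setminus\Sigma'$ we have $h^-=S^{\top}h^+$ and $\mu=w\cdot h^+$, with a constant invertible $S$ and a constant $w$. By (F1), $\mu$ is analytic there. Moreover $\mathcal B_y=\{(\zeta,-S^{\top}\zeta,-w\cdot\zeta):\zeta\in\C^r\}$, so orthogonality gives
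\begin{equation}\label{cluster}
g^+=Sg^-+Gw
\end{equation}
on that component.

Let $[x_-,x_+]$ be the convex hull of ${\rm supp}\,\mu$. Outside this interval the last coordinate vanishes on $\mathcal B_y$. The projections of $\mathcal A_y$ and $\mathcal B_y$ to $\C^{2r}$ are then orthogonal, which forces $\dim\mathcal B_y=r$. At $x_\pm$ the function $\mu$ is not analytic, so $x_\pm\in\Sigma'$. Hence $(-\infty,x_-)$ and $(x_+,\infty)$ are components of $\R\setminus\Sigma'$, and (\ref{cluster}) holds on them with $w=0$. Also $x_\pm\notin\Sigma$.

Choose a bounded open interval $J\supset[x_-,x_+]$ with $\Sigma\cap J\subset(x_-,x_+)$. The compact set $\Sigma\cap J$ meets only finitely many components $O_1<\dots<O_m$ of $\R\setminus\Sigma'$, all contained in $(x_-,x_+)$. The endpoints of $O_j$ lie in $\Sigma'$, so $\Sigma\cap O_j$ is compact. Let $C_j$ be its convex hull. Then (\ref{cluster}) on $O_j$ is (R2).

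Each interval $Z_i\cap J$ avoids $\Sigma$, so (\ref{zone}) holds on it. On the half-lines outside $[x_-,x_+]$ we have $g^+=Sg^-$. These half-lines overlap $Z_0\cap J$ and $Z_m\cap J$, and linear independence on the overlaps identifies the respective matrices $S$ with $T_0$ and $T_m$. This proves (R1).

Finally, let $y$ be an endpoint of $C_j$, so that $y\in\Sigma$. Suppose that $G$ were analytic at $y$. On one side of $y$ we have $G=e\cdot g^+$. By (F1), this identity then holds on a full neighbourhood of $y$. There, (\ref{cluster}) gives $g^-=S^{-1}({\rm Id}-we^{\top})g^+$. Hence $\dim\mathcal A_y\le r$, a contradiction.

\medskip
{\it Step} 6. {\it Growth at infinity.}

Let $z\in\HH$ with $|z|>\|\mathcal T\|$. The vectors $h(z-y)$, with $y$ real and small, span $\C^r$. By (\ref{shift}), (\ref{span}) and the identity theorem, every component of $g$ belongs to $\mathcal E_z$ on $\mathcal U_z$. Expanding $(x-z)^{-1}$ in powers of $1/z$ and using $F_{\nu_k}=0$, we obtain, uniformly in $|b-1|<\delta$,
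$$
-2\pi\ii\,z^2\,V_{\nu_k}(z,bz)=f_k(b)+O(|z|^{-1}).
$$
Fix $b_0$ with $\max_ib_i<b_0<1+\delta$. Since the matrix $(f_k(b_i))$ is invertible, for large $|z|$ every $u\in\mathcal E_z$ satisfies $|u(b_0z)|\le C\max_i|u(b_iz)|$, with $C$ independent of $z$ and $u$. Putting $\theta_i=b_i/b_0\in(0,1)$, we get
\begin{equation}\label{doubling}
|g(t)|\le C\max_{i\le s}|g(\theta_it)|\qquad\text{for }t\in\HH,\ |t|\ge R ,
\end{equation}
with suitable constants $C$ and $R$.

By Step 5 and (F1), $g$ continues holomorphically across $\R\setminus[x_-,x_+]$. Enlarging $R$ if necessary, $g$ is therefore bounded on $\{t\in\HH:R\min_i\theta_i\le|t|\le R\}$. Starting from any large $t$, this set is reached after $O(\log|t|)$ applications of (\ref{doubling}). Hence $|g(t)|\le C|t|^N$ for large $|t|$, in both half-planes by symmetry. Thus $g$ is admissible, and the proof is complete. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{criteria}.} (1) By Theorem \ref{main}, $G$ is of Riemann--Hilbert type. Put $Z=Z_0\cap J$. Define $E=e_0\cdot g$ on $\HH$ and $E=e_0\cdot T_0g$ on the lower half-plane. Then $E$ is admissible, and by (R1) both of its boundary values equal $G$ on $Z$. Now apply (F1).

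(2) This follows at once from (1).

(3) A function that is polynomial on an interval is of Riemann--Hilbert type with $m=0$. Conversely, suppose that $G$ is not GCR. On a subinterval of $Z$, it agrees with a function $E_1$ meromorphic in $\C$. Then $E_1=E$ off the real axis, so $E_1$ has no non-real poles. It has no real poles either, because $E(\cdot+\ii y)$ is bounded in $L^2_{\rm loc}$ as $y\to0$. So $E_1$ is an entire function of polynomial growth, that is, a polynomial. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{onepoint}.} We first show that the listed functions are of Riemann--Hilbert type. Case (1) is clear, and it includes case (2) with $c_+=c_-=0$. In the remaining cases take $C_1=\{0\}$.

In case (2), let $g=(Qt^{\alpha},P)^{\top}$. Then (R1) is immediate, and (\ref{3.1}) gives (R2) in the form (\ref{3.2}). In case (3), let $g=(Q\log t,P,Q)^{\top}$. Since $\log(t\pm\ii0)=\log|t|\pm\ii\pi I(t<0)$, condition (R1) holds with triangular matrices. Also $G-P=Ag_1^++\bar Ag_1^-$ with $A=1/2-\ii c/(2\pi)$. So (R2) holds in the form (\ref{3.2}) together with $g_3^+=g_3^-$.

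Now suppose that $G$ is not GCR, and take data as in the second assertion of Theorem \ref{main}. If $m=0$, then $G$ is a polynomial on an interval, and analyticity gives case (1). Otherwise $m=1$ and $C_1=\{0\}$. Write $S=S_1$ and $w=w_1$. Substituting (R1) into (R2) on either side of $0$ and using linear independence, we get
$$
ST_i^{-1}={\rm Id}-we_i^{\top},\qquad i=0,1 .
$$
Hence $T_1T_0^{-1}={\rm Id}+v(e_1-e_0)^{\top}$, where $v=({\rm Id}-we_1^{\top})^{-1}w$.

Let $\tilde g$ equal $g$ on $\HH$ and $T_1g$ on the lower half-plane. It is holomorphic on $\C\setminus(-\infty,0]$. Put
$$
\varphi=e_1\cdot\tilde g,\qquad u=(e_1-e_0)\cdot\tilde g,\qquad\kappa_1=e_1\cdot v,\qquad\kappa=(e_1-e_0)\cdot v .
$$
Then $1+\kappa=\det(T_1T_0^{-1})\ne0$, and on the negative axis
$$
\varphi^-=\varphi^++\kappa_1u^+,\qquad u^-=(1+\kappa)u^+ .
$$
By (R1) and analyticity, $G=\varphi$ on $(0,\infty)$ and $G=\varphi^+-u^+$ on $(-\infty,0)$.

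The functions $\varphi$ and $u$ grow polynomially at infinity and are square integrable for area measure near $0$. A function holomorphic on $\C\setminus\{0\}$ is a Laurent polynomial if it has polynomial growth and some power of $t$ times it is square integrable near $0$. We apply this remark in two cases.

If $\kappa\ne0$, choose $\alpha\neq0$ with $0\le{\rm Re}\,\alpha<1$ and $e^{-2\pi\ii\alpha}=1+\kappa$. Then $t^{-\alpha}u$ and $\varphi-(\kappa_1/\kappa)u$ have no jump, so they are Laurent polynomials. This gives
\begin{equation}\label{power}
G=P+Q_1|t|^{\alpha}\,[d_+I(t>0)+d_-I(t<0)] .
\end{equation}
If $\kappa=0$, then $u$ and $\varphi+(2\pi\ii)^{-1}\kappa_1u\log t$ have no jump. This gives
\begin{equation}\label{logcase}
G=P+Q_1\,[d_0\log|t|+d\,I(t<0)] .
\end{equation}
In both formulas $P$ and $Q_1$ are complex Laurent polynomials and the constants are complex.

If $d_+d_-Q_1=0$ in (\ref{power}), or $d_0Q_1=0$ in (\ref{logcase}), then $G$ is a Laurent polynomial on a half-line. Continuity at $0$ then gives case (1).

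Otherwise we use that the functions $t^{\gamma}$ and $t^{\gamma}\log t$, $\gamma\in\C$, are linearly independent on $(0,\infty)$. Compare $G$ with its complex conjugate on each half-line. In (\ref{power}) this shows that $\alpha$, $P$, $Q=d_+Q_1$ and $d_-/d_+$ are real. In (\ref{logcase}) it shows that $P$, $Q=d_0Q_1$ and $d/d_0$ are real. Boundedness of $G$ near $0$ excludes negative powers from $P$ and $Q$, and in (\ref{logcase}) it also forces $Q(0)=0$. These are cases (2) and (3). \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{test}.} Let $\theta_0=(E\tilde X\tilde X^{\top})^{-1}E\tilde XY$ and $\eta_j=Y_j-\theta_0^{\top}\tilde X_j$, and let $\hat\theta$ be the least squares estimator. Under (A), $\sqrt n(\hat\theta-\theta_0)=O_p(1)$. Define $\mu(dx)=E(\eta_1\mid X_1=x)\,P_X(dx)$, which is zero exactly under $H_0$. Writing $G_j=G(a+b^{\top}X_j)$, we have
$$
\frac1{\sqrt n}\sum_j\hat\eta_jG_j-\sqrt n\,F_\mu(a,b)
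=\frac1{\sqrt n}\sum_j\big[\eta_jG_j-E\eta_jG_j\big]-\sqrt n(\hat\theta-\theta_0)^{\top}\frac1n\sum_j\tilde X_jG_j .
$$
The variables $G_j$ are bounded uniformly on $\Gamma$. Hence the first term on the right has bounded expected squared norm in $L^2(\Gamma)$, and the second is $O_p(1)$ uniformly on $\Gamma$. It follows that
$$
ICM_n^{1/2}=\sqrt n\,\|F_\mu\|_{L^2(\Gamma)}+O_p(1).
$$
This proves (1). Since $F_\mu$ is continuous, it also proves (2), by Theorem \ref{main}.

For (3), let $f$ be the density of $X$. By Theorem \ref{main} and Lemma \ref{reduce}, the ball on which $f$ is bounded below supports a nonzero smooth $\mu$ that is orthogonal to affine functions and has $F_\mu=0$ on a nonempty bounded open set $\Gamma$. Let $Y=\mu(X)/f(X)+\varepsilon$, where the ratio is zero outside the ball and $\varepsilon$ is standard normal and independent of $X$. Then $\theta_0=0$, and the measure defined above is this $\mu$. So $H_1$ holds, while the last display gives $ICM_n=O_p(1)$. \hfill$\Box$

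\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Anosov, D. V. and Bolibruch, A. A. (1994). {\it The Riemann--Hilbert Problem}. Vieweg.
\item Bierens, H. J. (1982). Consistent model specification tests. {\it J. Econometrics} 20, 105--134.
\item Bierens, H. J. (1990). A consistent conditional moment test of functional form. {\it Econometrica} 58, 1443--1458.
\item Bierens, H. J. and Ploberger, W. (1997). Asymptotic theory of integrated conditional moment tests. {\it Econometrica} 65, 1129--1151.
\item Boman, J. and Str\"omberg, J.-O. (2004). Novikov's inversion formula for the attenuated Radon transform: a new approach. {\it J. Geom. Anal.} 14, 185--198.
\item Bui, H.-Q. and Laugesen, R. S. (2011). Uniqueness for the continuous wavelet transform. arXiv:1103.3317.
\item Cybenko, G. (1989). Approximation by superpositions of a sigmoidal function. {\it Math. Control Signals Systems} 2, 303--314.
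\item Hornik, K. (1993). Some new results on neural network approximation. {\it Neural Networks} 6, 1069--1072.
\item Its, A. R., Izergin, A. G., Korepin, V. E. and Slavnov, N. A. (1990). Differential equations for quantum correlation functions. {\it Internat. J. Modern Phys. B} 4, 1003--1037.
\item Lee, T.-H., White, H. and Granger, C. W. J. (1993). Testing for neglected nonlinearity in time series models. {\it J. Econometrics} 56, 269--290.
\item Leshno, M., Lin, V. Ya., Pinkus, A. and Schocken, S. (1993). Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. {\it Neural Networks} 6, 861--867.
\item Novikov, R. G. (2002). An inversion formula for the attenuated X-ray transformation. {\it Ark. Mat.} 40, 145--167.
\item Pinkus, A. (1999). Approximation theory of the MLP model in neural networks. {\it Acta Numerica} 8, 143--195.
\item Plemelj, J. (1908). Riemannsche Funktionenscharen mit gegebener Monodromiegruppe. {\it Monatsh. Math. Phys.} 19, 211--245.
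\item P\'olya, G. and Szeg\H{o}, G. (1931). \"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen. {\it J. Reine Angew. Math.} 165, 4--49.
\item R\"ohrl, H. (1957). Das Riemann--Hilbertsche Problem der Theorie der linearen Differentialgleichungen. {\it Math. Ann.} 133, 1--25.
\item Stinchcombe, M. B. and White, H. (1998). Consistent specification testing with nuisance parameters present only under the alternative. {\it Econometric Theory} 14, 295--325.
\end{list}

\end{document}
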